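# Constant and dipolar asymptotic profiles for nodal solutions of a semilinear elliptic equation with a bounded region of attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sign-changing solutions of $\Delta u=|u|^{p-2}u$ near infinity and near an isolated singularity, in any dimension $N\ge3$. They include the tails of the limiting profiles of a Schrödinger equation with a shrinking self-focusing core. For $p\ge 2+\frac2N$ we prove that every solution has a unique asymptotic profile, which is a constant or a nonlinear dipole. The same exponent is the sharp threshold for the foliated Schwarz symmetry of all solutions in $\mathbb R^N\smallsetminus\{0\}$. For smaller $p$ we give two criteria for uniqueness, and we apply one of them to least energy nodal solutions.

## 1. Introduction

Fix $N\ge3$, $p\in(2,\frac{2N}{N-2})$ and a bounded open set $\Omega\subset\mathbb R^N$. Let $Q=1$ in $\Omega$ and $Q=-1$ elsewhere. The problem
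$$-\Delta w=Q(x)|w|^{p-2}w,\qquad w\in E:=D^{1,2}(\mathbb R^N)\cap L^p(\mathbb R^N),\tag{1.1}$$
describes the limiting shape of guided waves when the self-focusing core of a dielectric medium shrinks to a point [1, 10].

Clapp, Hernández-Santamaría and Saldaña [8] obtained positive and nodal least energy solutions of (1.1) as such limits, and asked for the precise decay of its solutions. Further decay estimates are given in [9]. Outside the core, (1.1) becomes
$$\Delta u=|u|^{p-2}u,\tag{1.2}$$
whose positive solutions are well understood [19, 20]. For nodal solutions the question leads to an old problem. Set
$$\beta:=\tfrac2{p-2},\qquad \ell:=\beta(\beta+2-N),\qquad \mathbb S:=\mathbb S^{N-1}.$$
Let $u$ solve (1.2) near infinity, or in a punctured neighborhood of the origin. As $r\to\infty$, respectively $r\to0$, the functions $r^\beta u(r\,\cdot)$ accumulate on a compact connected set $\Gamma(u)$ of solutions of
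$$-\Delta_{\mathbb S}\omega=\ell\omega-|\omega|^{p-2}\omega\qquad\text{on }\mathbb S.\tag{1.3}$$
*Does $\Gamma(u)$ consist of a single function?*

By Véron's work [19, 20] it does if $p\ge\frac{2N}{N-1}$, where (1.3) has only constant solutions. For smaller $p$ there are continua of solutions, and $u$ might drift along one of them. Chen, Matano and Véron [7] ruled this out for $N=2$ by an argument that depends on the topology of the plane. Simon's theorem [18] handles positive solutions of related equations in any dimension [5], but it requires analyticity, which fails where $u$ changes sign. For $N\ge3$ and $p<\frac{2N}{N-1}$, the published results known to us give only convergence to a connected set; see, for instance, [4].

We first settle the case $\ell\le2N$ in every dimension. If $p<\frac{2N}{N-1}$, then for each $e\in\mathbb S$ there is exactly one solution $D_e$ of (1.3) that is positive where $\theta\cdot e>0$ and odd across $e^\perp$ (Lemma 4.2). We call it a *dipole*.

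**Theorem 1.1.** *Let $p\ge2+\frac2N$, and let $u$ solve (1.2) near infinity or in a punctured neighborhood of the origin. Then $\Gamma(u)=\{\omega\}$, where $\omega$ is zero, one of the constants $\pm\ell^{1/(p-2)}$ (if $\ell>0$), or a dipole. If $\omega\ne0$, there is $\delta>0$ such that*
$$\|r^\beta u(r\,\cdot)-\omega\|_{C^2(\mathbb S)}=O\big(e^{-\delta|\log r|}\big).\tag{1.4}$$

No sign or symmetry is assumed, so the theorem applies to every solution of (1.1), for every core.

Recall that a function is *foliated Schwarz symmetric* if it depends only on $|x|$ and on the angle to a fixed vector, and is nonincreasing in that angle. The exponent $2+\frac2N$ is sharp for this symmetry.

**Theorem 1.2.** *All solutions of (1.2) in $\mathbb R^N\smallsetminus\{0\}$ are foliated Schwarz symmetric if and only if $p\ge2+\frac2N$.*

The next result holds for every $p$. We write $u^e:=u\circ\sigma_e$, where $\sigma_e$ is the reflection across $e^\perp$. A solution $\omega$ of (1.3) is called *regular* if $|\omega|+|\nabla\omega|>0$ on $\mathbb S$.

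**Theorem 1.3.** *Let $p\in(2,\frac{2N}{N-2})$.*

*(i) Let $u$ solve (1.2) near infinity or in a punctured neighborhood of the origin. If $\Gamma(u)$ contains a regular solution $\omega$, then $\Gamma(u)=\{\omega\}$.*

*(ii) Let $u$ solve (1.2) in $\{|x|>R\}$. Assume that, for one $e\in\mathbb S$, we have $u\ge u^e$ and $u\not\equiv u^e$ where $x\cdot e>0$. Then the conclusions of Theorem 1.1 hold. Moreover, $\omega\neq0$ if $p<\frac{2N}{N-1}$.*

**Corollary 1.4.** *Let $\sigma_e\Omega=\Omega$, let $2<p<\frac{2N}{N-1}$, and let $w$ be a least energy nodal solution of (1.1) with $w\not\equiv w^e$. Then*
$$w(x)=|x|^{-\beta}\big(\omega(x/|x|)+O(|x|^{-\delta})\big)\qquad\text{as }|x|\to\infty,$$
*where $\delta>0$ and $\omega$ is $\pm\ell^{1/(p-2)}$ or a dipole.*

We do not settle the uniqueness question for all exponents. If $p<2+\frac2N$, then (1.3) has nontrivial solutions that are not regular (Section 6), and our method leaves the following case open.

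**Problem 1.5.** *Decide whether $\Gamma(u)$ is a single function when none of its elements is regular.*

Section 2 reduces convergence to a gradient inequality, which is proved in Section 3. Solutions of (1.3) are classified in Section 4. Theorem 1.1, Theorem 1.3 and Corollary 1.4 are proved in Section 5, and Theorem 1.2 in Section 6.

## 2. The limit set and a criterion for convergence

Write $f(s):=|s|^{p-2}s$ and fix $0<\alpha<\min\{1,p-2\}$, so that $f\in C^{1,\alpha}_{loc}$. The norm of $L^2(\mathbb S)$ is denoted by $|\cdot|_2$. Set
$$\mathcal E(\psi):=\int_{\mathbb S}\Big(\tfrac12|\nabla\psi|^2-\tfrac\ell2\psi^2+\tfrac1p|\psi|^p\Big),\qquad \mathcal M(\psi):=-\Delta_{\mathbb S}\psi-\ell\psi+f(\psi).$$
Let $v(t,\theta):=r^\beta u(r\theta)$, with $r=e^t$ near infinity and $r=e^{-t}$ near the origin. Then, for large $t_0$,
$$v_{tt}-bv_t=\mathcal M(v)\qquad\text{for }t\ge t_0.\tag{2.1}$$
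Here $b=2\beta+2-N>0$ near infinity, and $b=-(2\beta+2-N)$ near the origin.

**Lemma 2.1.** *The orbit $\{v(t):t\ge t_0\}$ is precompact in $C^3(\mathbb S)$, and $v_t\to0$ uniformly. Its limit set $\Gamma=\Gamma(u)$ is nonempty, compact and connected, and it consists of solutions of (1.3) with a common energy $\mathcal E_\infty$. The integral $A(t):=\int_t^\infty|v_t|_2^2$ is finite, and*
$$bA(t)=\mathcal E(v(t))-\mathcal E_\infty-\tfrac12|v_t(t)|_2^2.\tag{2.2}$$
*If $0\in\Gamma$, then $\Gamma=\{0\}$.*

*Proof.* The Keller–Osserman estimate, applied to $\pm u$ in $B_{|x|/2}(x)$, gives $|u(x)|\le C|x|^{-\beta}$. By elliptic regularity, $v$ is bounded in $C^{3,\alpha}([t,t+1]\times\mathbb S)$, uniformly in $t$. From (2.1),
$$\frac{d}{dt}\Big(\tfrac12|v_t|_2^2-\mathcal E(v)\Big)=b|v_t|_2^2.$$
As $b\neq0$, it follows that $A$ is finite. By compactness, $v_t$ and $v_{tt}$ tend to zero uniformly. Hence $\mathcal M(v(t))\to0$, the energy converges, and (2.2) holds. Finally, $\mathcal E(\omega)=-(\frac12-\frac1p)\int_{\mathbb S}|\omega|^p$ for every solution of (1.3), which gives the last assertion. ∎

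We say that a solution $\omega$ of (1.3) satisfies the *gradient inequality with exponent* $\kappa\in(0,\frac12]$ if there are $C,\varrho>0$ such that
$$|\mathcal E(\psi)-\mathcal E(\omega)|^{1-\kappa}\le C|\mathcal M(\psi)|_2\qquad\text{whenever }\|\psi-\omega\|_{C^3}<\varrho.\tag{2.3}$$
The following is a version of Simon's argument [18] that needs no further smoothness of $f$.

**Lemma 2.2.** *If some $\omega\in\Gamma$ satisfies (2.3), then $\Gamma=\{\omega\}$. If $\kappa=\frac12$, then (1.4) holds.*

*Proof.* Put $d(t)^2:=A(t)-A(t+3)$. The function $\eta=v_t$ solves
$$\eta_{tt}-b\eta_t+\Delta_{\mathbb S}\eta+(\ell-f'(v))\eta=0,$$
so Caccioppoli's inequality gives $\int_{t+1}^{t+2}|v_{tt}|_2^2\le Cd(t)^2$.

Suppose that $\|v(s)-\omega\|_{C^3}<\varrho$ for all $s\in[t,t+3]$. By (2.1)–(2.3), for these $s$,
$$A(t+3)^{1-\kappa}\le A(s)^{1-\kappa}\le C\big(|v_t(s)|_2+|v_{tt}(s)|_2\big).$$
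Squaring and integrating over $[t+1,t+2]$, we obtain
$$A(t+3)^{1-\kappa}\le Cd(t).\tag{2.4}$$
It follows that
$$d(t)\le C_1\big(A(t)^\kappa-A(t+3)^\kappa\big).\tag{2.5}$$
Indeed, we may assume $A(t)>0$. If $A(t+3)\ge A(t)/2$, then (2.4) gives
$$A(t)^\kappa-A(t+3)^\kappa\ge\kappa A(t)^{\kappa-1}d(t)^2\ge c\,d(t).$$
Otherwise $A(t)^\kappa-A(t+3)^\kappa\ge(1-2^{-\kappa})A(t)^\kappa$, while $d(t)\le A(t)^{1/2}\le CA(t)^\kappa$.

By precompactness there is $\varrho'>0$ such that $|v(t)-\omega|_2<\varrho'$ implies $\|v(t)-\omega\|_{C^3}<\varrho$. Choose $T$ with
$$|v(T)-\omega|_2+\sqrt3\,\big(C_1A(T)^\kappa+A(T)^{1/2}\big)<\varrho'.$$
Note that $\int_t^{t+3}|v_t|_2\le\sqrt3\,d(t)$. If (2.5) holds at $t=T+3i$ for all $0\le i<j$, then $|v(s)-\omega|_2<\varrho'$ on $[T,T+3j+3]$, so (2.5) also holds at $T+3j$. By induction it holds for all $j$. Therefore $\int_T^\infty|v_t|_2<\infty$ and $v(t)\to\omega$.

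If $\kappa=\frac12$, then (2.4) shows that $A$ decays exponentially, and (2.5) gives $|v(t)-\omega|_2\le CA(t)^{1/2}$. Interpolation with the $C^3$ bound yields (1.4). ∎

## 3. The gradient inequality at regular profiles

If $\omega$ changes sign, $\mathcal E$ is in general not analytic near $\omega$. We use a chart that moves the nodal set along with the function, in the spirit of the hodograph transformation [12]. In this chart the energy is analytic. For positive solutions of parabolic problems, nonanalytic powers were treated in [11].

Write $L_\omega:=-\Delta_{\mathbb S}-\ell+f'(\omega)$.

**Theorem 3.1.** *Every regular solution $\omega$ of (1.3) satisfies (2.3) for some $\kappa$. One may take $\kappa=\frac12$ if $\dim\ker L_\omega$ equals the dimension of the $SO(N)$-orbit of $\omega$.*

*Proof.* *Step 1: the chart.* Note that $\omega\in C^{3,\alpha}$. Approximating $\nabla\omega$, choose a smooth tangent field $X$ such that
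$$m:=\omega^2+X\cdot\nabla\omega>0\qquad\text{on }\mathbb S.$$
Let $\Phi(\theta,s):=\frac{\theta-sX(\theta)}{|\theta-sX(\theta)|}$. For small $\varphi\in C^{2,\alpha}(\mathbb S)$ the map $\Phi_\varphi(\theta):=\Phi(\theta,\varphi(\theta))$ is a diffeomorphism of $\mathbb S$. Define
$$W_\varphi:=(1+\varphi\omega)\,\omega,\qquad T\varphi:=W_\varphi\circ\Phi_\varphi^{-1}.$$
The identity $\psi=T\varphi$ says that $s=\varphi(\theta)$ is a zero of
$$(1+s\omega(\theta))\,\omega(\theta)-\psi(\Phi(\theta,s)).$$
For $\psi=\omega$ this function vanishes at $s=0$, where its $s$-derivative is $m>0$. By the implicit function theorem, every $\psi$ near $\omega$ in $C^3$ equals $T\varphi$ for a unique small $\varphi$, and the map $\psi\mapsto\varphi$ is continuous in $C^3$.

*Step 2: analyticity.* Let $g_\varphi$ be the pullback of the round metric by $\Phi_\varphi$, let $J_\varphi$ be the Jacobian of $\Phi_\varphi$, and let $Y_\varphi:=\partial_s\Phi(\cdot,\varphi)$. Changing variables,
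$$\mathcal F(\varphi):=\mathcal E(T\varphi)=\int_{\mathbb S}\Big(\tfrac12g_\varphi^{ij}\partial_iW_\varphi\partial_jW_\varphi-\tfrac\ell2W_\varphi^2+\tfrac1p(1+\varphi\omega)^p|\omega|^p\Big)J_\varphi .$$
Differentiating the identity $(T\varphi)\circ\Phi_\varphi=W_\varphi$ with respect to $\varphi$, we find $\mathcal F'(\varphi)\phi=\int_{\mathbb S}\mathcal N(\varphi)\phi$, where
$$\mathcal N(\varphi):=J_\varphi\big(\omega^2-g_\varphi^{ij}\,\partial_iW_\varphi\;\partial_j\Phi_\varphi\cdot Y_\varphi\big)\;\mathcal M(T\varphi)\circ\Phi_\varphi\tag{3.1}$$
and
$$\mathcal M(T\varphi)\circ\Phi_\varphi=-\Delta_{g_\varphi}W_\varphi-\ell W_\varphi+(1+\varphi\omega)^{p-1}f(\omega).$$
The nonsmooth factors $|\omega|^p$ and $f(\omega)$ no longer depend on $\varphi$. These expressions are built from $\varphi,\nabla\varphi,\nabla^2\varphi$ and fixed $C^{0,\alpha}$ functions by sums, products, inversion of invertible matrices, and real powers of positive functions. Hence $\mathcal F:C^{2,\alpha}\to\mathbb R$ and $\mathcal N:C^{2,\alpha}\to C^{0,\alpha}$ are analytic near $0$. For the same reason, if $\|\varphi_i\|_{C^2}\le\tau$ with $\tau$ small, a pointwise estimate gives
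$$|\mathcal N(\varphi_1)-\mathcal N(\varphi_2)-\mathcal N'(0)(\varphi_1-\varphi_2)|_2\le C\tau\|\varphi_1-\varphi_2\|_{H^2}.\tag{3.2}$$
For smooth $\phi$ we have $T(s\phi)=\omega+s\,m\phi+o(s)$ in $C^2$. Since $\mathcal M(\omega)=0$, formula (3.1) yields $\mathcal N(0)=0$ and
$$\mathcal N'(0)\phi=m\,L_\omega(m\phi).$$
This operator is symmetric, and it is uniformly elliptic because $m>0$.

*Step 3: reduction to finite dimension.* We follow [18]. Let $K:=\ker\mathcal N'(0)$, and let $\Pi$ be the $L^2$-projection onto $K$. Then $\mathcal N'(0)+\Pi$ is an isomorphism from $C^{2,\alpha}$ onto $C^{0,\alpha}$, and from $H^2$ onto $L^2$. So $\mathcal N+\Pi$ has an analytic local inverse $\Psi$, and $F:=\mathcal F\circ\Psi|_K$ is analytic.

Given a small $\varphi$, put $\xi:=\Pi\varphi$ and $\hat\varphi:=\Psi(\xi)$. Then
$$(\mathcal N+\Pi)(\varphi)-(\mathcal N+\Pi)(\hat\varphi)=\mathcal N(\varphi).$$
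By (3.2), $\|\varphi-\hat\varphi\|_{H^2}\le C|\mathcal N(\varphi)|_2$, and $|\mathcal N|_2\le C|\mathcal N(\varphi)|_2$ on the segment from $\varphi$ to $\hat\varphi$. Consequently,
$$|\mathcal F(\varphi)-F(\xi)|\le C|\mathcal N(\varphi)|_2^2,\qquad |\nabla F(\xi)|\le C|\mathcal N(\varphi)|_2.\tag{3.3}$$
By Łojasiewicz's inequality for analytic functions [13], there is $\kappa\in(0,\frac12]$ such that $|F(\xi)-F(0)|^{1-\kappa}\le C|\nabla F(\xi)|$ near $0$. By (3.1), $|\mathcal N(\varphi)|_2\le C|\mathcal M(T\varphi)|_2$. Together with (3.3), this proves (2.3).

Assume now that the orbit of $\omega$ has dimension $\dim\ker L_\omega=\dim K$. If $T\varphi$ is a nearby point of the orbit, then $\mathcal N(\varphi)=0$. Hence $\varphi=\Psi(\Pi\varphi)$ and $F(\Pi\varphi)=F(0)$. The map $T\varphi\mapsto\Pi\varphi$ is thus continuous and injective on the orbit near $\omega$. By invariance of domain, its image is a neighborhood of $0$ in $K$. So $F$ is constant near $0$, and (3.3) gives (2.3) with $\kappa=\frac12$. ∎

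## 4. The profiles on the sphere

### 4.1. The dipole

Let $H(e):=\{\theta\in\mathbb S:\theta\cdot e>0\}$. The first two Dirichlet eigenvalues of $-\Delta_{\mathbb S}$ in $H(e)$ are $N-1$, which is simple, and $2N$. Note that
$$\ell>N-1\iff p<\tfrac{2N}{N-1},\qquad\qquad \ell\le2N\iff p\ge2+\tfrac2N.$$

If $U$ is an open spherical cap, let $d_U$ be the distance to $\partial U$, and put $d_{\mathbb S}:=1$. We use the strong maximum principle and Hopf's lemma in the following form: a nontrivial $\eta\ge0$ with $-\Delta_{\mathbb S}\eta+C\eta\ge0$ in $U$ satisfies $\eta\ge c\,d_U$ for some $c>0$. The next comparison principle is classical.

**Lemma 4.1.** *Let $U$ be a cap or $\mathbb S$. Let $\omega_1,\omega_2\in C^2(\overline U)$ be positive solutions of (1.3) in $U$, with $\omega_1=0$ on $\partial U$. Then $\omega_1\le\omega_2$.*

*Proof.* Since $\omega_1\le Cd_U$ and $\omega_2\ge cd_U$, there is a least $\tau\ge1$ such that $\eta:=\tau\omega_2-\omega_1\ge0$. If $\tau>1$, then
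$$-\Delta_{\mathbb S}\eta-\ell\eta+f(\tau\omega_2)-f(\omega_1)=(\tau^{p-1}-\tau)f(\omega_2)>0.$$
Hence $\eta\ge cd_U\ge c'\omega_1$, contradicting the minimality of $\tau$. ∎

In particular, a solution on $\mathbb S$ that does not change sign is zero or equal to all of its rotations. So it is constant.

**Lemma 4.2.** *The dipole $D_e$ exists if and only if $\ell>N-1$. It is unique, it depends only on the angle $\vartheta$ to $e$, and $\partial_\vartheta D_e<0$ on $(0,\pi)$. Every foliated Schwarz symmetric solution of (1.3) is a constant or a dipole.*

*Proof.* Testing the equation with $\theta\cdot e$ shows that $\ell>N-1$ is necessary. If $\ell>N-1$, then $\mathcal E$ has a negative minimum on $H_0^1(H(e))$, attained by a positive function. Its odd extension is $D_e$.

By Lemma 4.1, $D_e$ is unique, hence axially symmetric. That lemma and the strong maximum principle also give $D_e<\ell^{1/(p-2)}$. Thus
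$$\partial_\vartheta(\sin^{N-2}\vartheta\;\partial_\vartheta D_e)=-\sin^{N-2}\vartheta\;D_e\,(\ell-D_e^{p-2})<0\qquad\text{on }(0,\tfrac\pi2).$$
By oddness, $\partial_\vartheta D_e<0$ on $(0,\pi)$.

Let $\omega(\vartheta)$ be a nonconstant, nonincreasing solution. It changes sign and, by uniqueness for its ODE, it has a single zero $\vartheta_0$. Replacing $(\omega,e)$ by $(-\omega,-e)$ if necessary, assume $\vartheta_0\le\pi/2$.

Suppose that $\vartheta_0<\pi/2$, and let $U:=\{\omega>0\}$. The cap $\{\omega<0\}$ is larger than $U$. So some rotation $\tilde\omega$ of $-\omega$ is positive in a cap that contains $U$ and whose boundary touches $\partial U$ at exactly one point $\theta_0$. By Lemma 4.1, $\tilde\omega\ge\omega$ in $U$. The two functions are not identical, so $\tilde\omega-\omega\ge cd_U$. This gives $|\nabla\tilde\omega(\theta_0)|>|\nabla\omega(\theta_0)|$, which is impossible because both sides equal $|\omega'(\vartheta_0)|$.

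Hence $\vartheta_0=\pi/2$, and Lemma 4.1, applied in each hemisphere, gives $\omega=D_e$. ∎

**Lemma 4.3.** *The dipoles and the nonzero constant solutions satisfy (2.3) with $\kappa=\frac12$.*

*Proof.* These solutions are regular, so by Theorem 3.1 it suffices to compute the kernel of $L:=L_\omega$. For a nonzero constant, $L=-\Delta_{\mathbb S}+(p-2)\ell$ is invertible.

Let $\omega=D_e=g(\theta\cdot e)$. Its orbit has dimension $N-1$, and differentiating along the orbit gives the elements
$$\psi_\xi:=(\theta\cdot\xi)\,g'(\theta\cdot e)\in\ker L,\qquad \xi\perp e.$$
For a unit vector $\xi\perp e$, the function $\psi_\xi$ is positive in $H(\xi)$. So zero is the first Dirichlet eigenvalue of $L$ in $H(\xi)$, and it is simple.

Suppose that $0\ne\phi\in\ker L$ is orthogonal to all $\psi_\xi$. Then $\phi-\phi^\xi$ is both a multiple of $\psi_\xi$ and orthogonal to it, so it vanishes. Thus $\phi$ depends only on $\vartheta$. Since $\psi_\xi$ changes sign, zero is not the first eigenvalue of $L$ on $\mathbb S$, and so $\phi$ changes sign too. Therefore $\phi$ vanishes on the boundary of a cap contained in $H(e)$ or in $H(-e)$.

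In these two hemispheres, $-\Delta_{\mathbb S}-\ell+|D_e|^{p-2}$ has first Dirichlet eigenvalue zero, with eigenfunction $|D_e|$. The operator $L$ exceeds it by $(p-2)|D_e|^{p-2}$, so $L$ is positive there. Hence $\phi=0$ in the cap, and $\phi\equiv0$ by uniqueness for its ODE. This contradiction shows that $\dim\ker L=N-1$. ∎

### 4.2. Classification by reflections

For $\psi\in C^0(\mathbb S)$ and $e\in\mathbb S$, set
$$c_{\psi,e}:=\int_0^1f'\big(s\psi+(1-s)\psi^e\big)\,ds\ \ge0.$$
Let $\mu(\psi,e)$ be the first Dirichlet eigenvalue of $-\Delta_{\mathbb S}-\ell+c_{\psi,e}$ in $H(e)$. It is continuous in $(\psi,e)$. If $\omega$ solves (1.3), then $z:=\omega-\omega^e$ satisfies
$$-\Delta_{\mathbb S}z-\ell z+c_{\omega,e}z=0\ \text{ in }H(e),\qquad z=0\ \text{ on }\partial H(e).\tag{4.1}$$
Part (i) below uses the rotating plane technique of [14, 16]. Related symmetry results for ground states of the Allen–Cahn equation on spheres are in [6].

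**Theorem 4.4.** *A solution $\omega$ of (1.3) is a constant or a dipole in each of the following cases:*

*(i) $\mu(\omega,e)\ge0$ for some $e\in\mathbb S$;*

*(ii) $\ell\le2N$.*

*Proof.* (i) We first reduce to the case $\omega=\omega^e$. If $\omega\neq\omega^e$, then (4.1) forces $\mu(\omega,e)=0$, and $z$ has a strict sign in $H(e)$. So the set
$$P:=\{e'\in\mathbb S:\omega>\omega^{e'}\text{ in }H(e')\}$$
contains exactly one of $\pm e$. It is open, by Hopf's lemma and because $(\omega-\omega^{e'})/(\theta\cdot e')$ extends continuously to all $(\theta,e')\in\mathbb S\times\mathbb S$. Take $e'\in\partial P$. Then $\omega=\omega^{e'}$ by the strong maximum principle, and $\mu(\omega,e')=0$ by continuity. We replace $e$ by $e'$.

Now $c_{\omega,e}=f'(\omega)$. For $\xi\perp e$, the angular derivative
$$R_\xi\omega:=(\theta\cdot e)\,\partial_\xi\omega-(\theta\cdot\xi)\,\partial_e\omega$$
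belongs to $\ker L_\omega$ and is odd across $e^\perp$. Since $\mu(\omega,e)\ge0$, it is a multiple of the first Dirichlet eigenfunction in $H(e)$. So there is a unit vector $e^*\perp e$ such that $R_{e^*}\omega\ge0$ in $H(e)$ and $R_\xi\omega=0$ for all $\xi\perp e,e^*$.

Rotations in the planes spanned by $e$ and these $\xi$ carry any point of $\mathbb S$ to $\cos\vartheta\,e^*+\sin\vartheta\,e$, where $\vartheta$ is its angle to $e^*$. Thus $\omega$ depends only on $\vartheta$. On this half circle, $\partial_\vartheta\omega=-R_{e^*}\omega\le0$. The claim follows from Lemma 4.2.

(ii) If $\omega$ is not constant, then $z=\omega-\omega^e\not\equiv0$ for some $e$. Suppose that $z$ changes sign in $H(e)$. Since $c_{\omega,e}>0$ where $z\neq0$, testing (4.1) with the positive and negative parts $z^\pm$ gives
$$\int_{H(e)}|\nabla z^\pm|^2<\ell\int_{H(e)}|z^\pm|^2.$$
The second Dirichlet eigenvalue of $H(e)$ would then be less than $\ell\le2N$, which is false. So $z$ has one sign, $\mu(\omega,e)=0$, and (i) applies. ∎

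## 5. Uniqueness of the asymptotic profile

**Lemma 5.1.** *Under the assumptions of Theorem 1.3(ii), $\mu(\omega,e)\ge0$ for some $\omega\in\Gamma$.*

*Proof.* Here $b>0$. The function $z:=v-v^e$ is bounded, vanishes on $\partial H(e)$, and solves
$$z_{tt}-bz_t=(-\Delta_{\mathbb S}-\ell+c_{v(t),e})z.$$
It is positive in $H(e)$ by the strong maximum principle.

Suppose that the claim is false. By compactness, $\mu(\omega,e)\le-2\delta<0$ for all $\omega\in\Gamma$. The positive $L^2$-normalized first eigenfunctions $\phi_\omega$ form a compact set in $C^1$. So, by Hopf's lemma,
$$C_2^{-1}\,\theta\cdot e\le\phi_\omega\le C_2\,\theta\cdot e\qquad\text{in }H(e),\ \text{ for all }\omega\in\Gamma.$$
Let $T_0:=\pi\sqrt{2/\delta}$, and choose $T_1$ with $\exp(\delta T_1/(2b))\ge2C_2^2$.

Since $v_t\to0$, for each large $t$ there is $\omega\in\Gamma$ such that $|c_{v(s),e}-c_{\omega,e}|\le\delta$ for all $s\in[t,t+T_1+T_0]$. On this interval, $M(s):=\int_{H(e)}z(s)\phi_\omega$ is positive and satisfies $M''-bM'\le-\delta M$. Hence $y:=M'/M$ satisfies
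$$y'\le-y^2+by-\delta.$$
If $y\le\delta/(2b)$ at some point, then $y'\le-y^2-\delta/2$ from there on, and $y$ reaches $-\infty$ within time $T_0$. Therefore $y>\delta/(2b)$ on $[t,t+T_1]$, and $M(t+T_1)\ge2C_2^2M(t)$. It follows that
$$\int_{H(e)}z(t+T_1)\,\theta\cdot e\ \ge\ 2\int_{H(e)}z(t)\,\theta\cdot e\ >0$$
for all large $t$. This contradicts the boundedness of $z$. ∎

*Proof of Theorems 1.1 and 1.3.* Theorem 1.3(i) follows from Theorem 3.1 and Lemma 2.2.

Under the assumptions of Theorem 1.1, $\Gamma$ contains a constant or a dipole $\omega$, by Theorem 4.4(ii). Under those of Theorem 1.3(ii) the same is true, with $\mu(\omega,e)\ge0$, by Lemma 5.1 and Theorem 4.4(i). If $\omega=0$, then $\Gamma=\{0\}$ by Lemma 2.1. Otherwise, Lemmas 4.3 and 2.2 give $\Gamma=\{\omega\}$ and (1.4).

Finally, $\mu(0,e)=N-1-\ell$ is negative when $p<\frac{2N}{N-1}$. This proves the last assertion of Theorem 1.3(ii). ∎

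*Proof of Corollary 1.4.* We use polarization, as in [3, 8]. Let $\tilde w:=\max\{w,w^e\}$ where $x\cdot e\ge0$, and $\tilde w:=\min\{w,w^e\}$ elsewhere. Since $Q=Q^e$, this operation preserves $\int|\nabla w^\pm|^2$ and $\int Q|w^\pm|^p$. So $\tilde w$ also minimizes the energy on the nodal Nehari set. Every such minimizer solves (1.1), by [8, Lemma 5.1].

In the halfspace $\{x\cdot e>0\}$, the function $|w-w^e|=\tilde w-\tilde w^e$ is thus a nontrivial nonnegative solution of a linear equation with a locally bounded potential. It is therefore positive. Theorem 1.3(ii) applies to $w$ or to $-w$. ∎

**Remark 5.2.** Dipoles do occur in (1.1) whenever $\sigma_e\Omega=\Omega$ and $p<\frac{2N}{N-1}$. Minimize $\int|\nabla w|^2$ over the odd functions $w=-w^e$ in $E$ with $\int Q|w|^p=1$. The minimum is attained, by Fatou's lemma and the compactness of $D^{1,2}(\mathbb R^N)\to L^p(\Omega)$. A multiple of $|w|\operatorname{sign}(x\cdot e)$ then solves (1.1). Its profile is odd and nonnegative in $H(e)$, so it equals $D_e$ by Theorem 1.3(ii).

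## 6. The symmetry of solutions in the punctured space

We use the Alt–Caffarelli–Friedman formula [2]; see also [15, Section 2.2]. Let $h_1,h_2\ge0$ be continuous subharmonic functions in $\mathbb R^n$ with $h_1h_2=0$ and $h_1(0)=h_2(0)=0$. Set $I_i(r):=\int_{B_r}|\nabla h_i|^2|X|^{2-n}\,dX$. Then
$$r^{-4}I_1(r)I_2(r)\ \text{ is nondecreasing},\qquad I_i(r)\le C\sup_{B_{2r}}h_i^2.\tag{6.1}$$

**Lemma 6.1.** *Let $p\ge2+\frac2N$, and let $u$ solve (1.2) in $\mathbb R^N\smallsetminus\{0\}$. For each $e\in\mathbb S$, the function $z:=u-u^e$ does not change sign in $\{x\cdot e>0\}$.*

*Proof.* Take $e=e_N$. We have $\Delta z=cz$ with $c\ge0$ continuous. The functions $r^\beta u(r\,\cdot)$ are bounded in $C^1(\mathbb S)$ for all $r>0$, so
$$|z(x)|\le Cx_N|x|^{-\beta-1}\qquad\text{for }x_N>0.$$
Let $\omega$ be the profile of $u$ at the origin, given by Theorem 1.1.

If $\beta\le N-1$, then $\omega$ is constant, so $z=o(x_N|x|^{-N})$ at the origin. Also, $|z|$ is subharmonic and tends to zero at infinity. Comparison with the harmonic functions $\varepsilon x_N|x|^{-N}$ gives $z\equiv0$.

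Otherwise $\gamma:=\beta+1-N\in(0,1]$. For $X=(x',y)\in\mathbb R^{N-1}\times\mathbb R^3$, define
$$Z(X):=\frac{z(x',|y|)}{|y|},\qquad Z^*(X):=|X|^{-N}Z\big(X/|X|^2\big).$$
Since $z$ is of class $C^3$ and odd in $x_N$, the function $Z$ is of class $C^2$ in $\mathbb R^{N+2}\smallsetminus\{0\}$, and it satisfies $\Delta Z=cZ$ there. Its Kelvin transform $Z^*$ solves an equation of the same form, and $|Z^*(X)|\le C|X|^\gamma$. So $h_1:=\max\{Z^*,0\}$ and $h_2:=\max\{-Z^*,0\}$ satisfy the hypotheses of (6.1) with $n=N+2$.

As $\omega$ is a constant or a dipole, $\omega-\omega^e$ has one sign in $H(e)$. Replacing $u$ by $-u$ if necessary, assume that it is nonnegative. The convergence to $\omega$ in $C^1(\mathbb S)$ then gives $h_2(X)=o(|X|^\gamma)$ as $|X|\to\infty$. Hence
$$r^{-4}I_1(r)I_2(r)=o(r^{4\gamma-4})\to0\qquad\text{as }r\to\infty.$$
By monotonicity, $I_1I_2\equiv0$. So $h_1\equiv0$ or $h_2\equiv0$. ∎

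*Proof of Theorem 1.2.* Let $p\ge2+\frac2N$. The symmetry follows from Lemma 6.1 by a known criterion [17], whose proof is short. Set $\rho(x):=\exp(-|x|-|x|^{-1})$ and $a:=\int_{\mathbb R^N}\rho\,u\,x\,dx$. Then
$$\int_{\{x\cdot e>0\}}\rho\,(u-u^e)\,x\cdot e\;dx=a\cdot e.$$
By Lemma 6.1, $u\ge u^e$ in $\{x\cdot e>0\}$ whenever $a\cdot e\ge0$. Given $x\ne y$ with $|x|=|y|$ and $a\cdot x\ge a\cdot y$, the choice $e=(x-y)/|x-y|$ gives $u(x)\ge u(y)$. Thus $u$ is foliated Schwarz symmetric.

Now let $p<2+\frac2N$, so that $\ell>2N$. Minimize $\mathcal E$ over the functions that are odd in both $\theta_1$ and $\theta_2$. Small multiples of $\theta_1\theta_2$ show that the minimum is negative. Replacing a minimizer $\omega$ by $|\omega|\operatorname{sign}(\theta_1\theta_2)$, we obtain a solution of (1.3) with the sign of $\theta_1\theta_2$. Its positivity set is disconnected, so the solution $|x|^{-\beta}\omega(x/|x|)$ of (1.2) is not foliated Schwarz symmetric. ∎

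This last profile vanishes together with its gradient on $\{\theta_1=\theta_2=0\}$, so it is not regular.
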